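\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Termwise reciprocity and the Voronoi formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kwan and Leung found a reciprocity law for a character sum in four variables, and used it to derive the Voronoi formula from the Petersson trace formula. We show by one change of variables that their law holds term by term, and under a weaker hypothesis. We also deduce their spectral identity from the Petersson formula with a single Poisson summation, using neither Hankel inversion nor Weber's second integral.
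\end{abstract}

\subjclass[2020]{11F11, 11F66, 11F72, 11L05}
\keywords{Character sum, additive reciprocity, Kloosterman sum, Petersson trace formula, Voronoi formula, functional equation}

\maketitle

\section{Introduction}

\subsection{Character sums and reciprocity}

Trace formulae turn statements about modular forms into statements about exponential sums. For the Petersson formula these are the \emph{Kloosterman sums}
\begin{align*}
S(m,n;c) \ := \ \sideset{}{^*}{\sum}_{d\,(\bmod\, c)} e\left(\frac{md+n\overline{d}}{c}\right),
\end{align*}
where $e(z):=e^{2\pi i z}$, the star restricts the sum to invertible classes, and $\overline{d}$ is the inverse of $d$ modulo the denominator. A symmetry of the spectral side then tends to appear as an exchange of moduli on the geometric side. The basic example of such an exchange is the \emph{additive reciprocity law}
\begin{align}\label{addrec}
\frac{\overline{a}}{b}+\frac{\overline{b}}{a} \ \equiv \ \frac{1}{ab} \ \ (\bmod\, 1), \qquad (a,b)=1,
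\end{align}
which underlies the work of Herman \cite{He12} and Kwan--Leung \cite{KLev} on functional equations.

After twisting by a character modulo $q$, the two moduli may share prime factors with $q$ and with each other, so that \eqref{addrec} no longer suffices. Kwan--Leung \cite[Thm. 1.1]{KL} discovered the identity which takes its place. Our first aim is a short proof of it, in the following form.

\begin{thm}\label{charthm}
Let $q\ge 1$ and $\ell,a,b,u,v$ be integers with $ab\neq 0$ and $(uv,abq)=1$. For any Dirichlet character $\chi\,(\bmod\, q)$, the sum
\begin{align}\label{Cdef}
\mathcal{C}_\chi^\ell(a,u,b,v) \ := \ \chi(u)\sideset{}{^*}{\sum}_{\substack{\alpha\,(\bmod\, a)\\ a\,\mid\, \alpha q+bv}} e\left(\frac{\ell\,\overline{\alpha u}}{a}\right)\overline{\chi}\left(\frac{\alpha q+bv}{a}\right)
\end{align}
satisfies
\begin{align}\label{Cid}
\mathcal{C}_\chi^\ell(a,u,b,v) \ = \ e\left(-\frac{\ell q\,\overline{uv}}{ab}\right)\overline{\mathcal{C}_\chi^\ell(b,v,a,u)}.
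\end{align}
\end{thm}

In \cite{KL} it is assumed that $ab$ divides a power of $q$ and that $(uv,q)=1$, which implies our hypothesis. With $a$ and $b$ unrestricted, \eqref{Cid} contains \eqref{addrec} as the case $q=\ell=u=v=1$.

The only earlier proof known to us is that of \cite[Lem. 4.1 and Sect. 5]{KL}. It reduces to prime powers through two twisted multiplicativity relations, determines when the local sums vanish, and treats the remaining valuations in three cases. We do not factor the modulus and we distinguish no cases. Instead, we exhibit a bijection under which the two sides of \eqref{Cid} have the same terms.

\subsection{Global results}

Zagier \cite{Za77} proposed studying $L$-functions of cusp forms through their Dirichlet series, with the help of Poincar\'e series. Venkatesh \cite{Ve02} used the Petersson and Kuznetsov formulae for related purposes, in the setting of ``beyond endoscopy''. Functional equations have since been derived from trace formulae in \cite{He12} (see \cite{KLev} for corrections), by Li \cite{Li24} in the adelic language, and by Deng--Wu \cite{DW26} for the symmetric square. Our second aim is a short derivation of this kind for the global results of \cite{KL}.

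Fix an even integer $k\ge 4$. Let $\mathcal{B}_k(1)$ be an orthogonal basis of the holomorphic cusp forms of weight $k$ for $\SL_2(\Z)$, and write
\begin{align*}
f(z)=\sum_{n=1}^{\infty}\lambda_f(n)n^{\frac{k-1}{2}}e(nz), \qquad
\sideset{}{^h}{\sum}_{f\in\mathcal{B}_k(1)}\alpha_f \ := \ \frac{\Gamma(k-1)}{(4\pi)^{k-1}}\sum_{f\in\mathcal{B}_k(1)}\frac{\alpha_f}{\|f\|^2}.
\end{align*}
Put $e_q(z):=e(z/q)$ and $\gamma_k(s):=(2\pi)^{-s}\Gamma(s+\frac{k-1}{2})$. For $\chi\,(\bmod\, q)$ primitive and $\re s$ large, put
\begin{align*}
\epsilon_\chi \ := \ \frac{1}{\sqrt q}\sum_{a\,(\bmod\, q)}\chi(a)e_q(a), \qquad L(s,f\times\chi) \ := \ \sum_{n=1}^{\infty}\frac{\lambda_f(n)\chi(n)}{n^s}.
\end{align*}
The next three statements are \cite[Thm. 1.2, Cor. 1.3 and Cor. 1.4]{KL}.

\begin{thm}\label{specthm}
If $\chi\,(\bmod\, q)$ is primitive, $\ell\ge1$ and $g\in C_c^\infty(0,\infty)$, then
\begin{multline}\label{specid}
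\sideset{}{^h}{\sum}_{f\in\mathcal{B}_k(1)}\lambda_f(\ell)\sum_{n=1}^{\infty}\lambda_f(n)\chi(n)g(n)\\
= \ 2\pi i^k\,\frac{\epsilon_\chi^2}{q}\ \sideset{}{^h}{\sum}_{f\in\mathcal{B}_k(1)}\lambda_f(\ell)\sum_{n=1}^{\infty}\lambda_f(n)\overline{\chi}(n)\int_0^\infty g(y)J_{k-1}\left(\frac{4\pi\sqrt{ny}}{q}\right)dy.
\end{multline}
\end{thm}

\begin{cor}\label{FEcor}
For $f\in\mathcal{B}_k(1)$ and $\chi\,(\bmod\, q)$ primitive, $L(s,f\times\chi)$ extends to an entire function, and
\begin{align}\label{FE}
L(s,f\times\chi) \ = \ i^k\epsilon_\chi^2\,q^{1-2s}\,\frac{\gamma_k(1-s)}{\gamma_k(s)}\,L(1-s,f\times\overline{\chi}).
\end{align}
\end{cor}

\begin{cor}\label{Vorcor}
For $f\in\mathcal{B}_k(1)$, $q\ge 1$, $(a,q)=1$ and $g\in C_c^\infty(0,\infty)$,
\begin{align*}
\sum_{n=1}^{\infty}\lambda_f(n)e_q(an)g(n) \ = \ \frac{2\pi i^k}{q}\sum_{n=1}^{\infty}\lambda_f(n)e_q(-\overline{a}n)\int_0^\infty g(y)J_{k-1}\left(\frac{4\pi\sqrt{ny}}{q}\right)dy.
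\end{align*}
\end{cor}

\begin{remark}
These three statements are classical consequences of the transformation law of $f$, and we do not claim to shorten that deduction. The problem in \cite{KL} is to obtain them from the trace formula, and we work under the same constraint. The only facts about cusp forms used below are the Petersson formula and the finiteness of $\mathcal{B}_k(1)$.
\end{remark}

\subsection{A road map for Theorems \ref{charthm} and \ref{specthm}}

The two proofs are independent of each other, and neither quotes a result of \cite{KL}.

\subsubsection{One involution}

In Sect. \ref{charsec}, we index each side of \eqref{Cid} by the argument of the character. Both sums then run over subsets of $(\Z/q\Z)^\times$, and the involution $x\mapsto uv\overline{x}$ matches their terms. The local substitutions of \cite[Sect. 5]{KL} are, in hindsight, prime power instances of this map. What we add is that it can be applied directly modulo $q$, where one B\'ezout relation controls both the ranges of summation and the phases.

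Since $a$ and $b$ are arbitrary, the duality of \cite[Prop. 1.5]{KL} for the finite Fourier transform
\begin{align*}
\widehat{\mathcal{D}}_\chi^\ell(m,c) \ := \ \sum_{n\,(\bmod\, cq)}\chi(n)S(n,\ell;c)e_{cq}(mn)
\end{align*}
becomes the special case $u=v=1$ of Thm. \ref{charthm}.\footnote{The last factor of \eqref{Did} is printed as $e(-1/mc)$ in the arXiv version of \cite{KL}. The factor given here is the one that occurs in their Sect. 3.3.}

\begin{prop}\label{Dprop}
For $\chi\,(\bmod\, q)$ primitive, $\ell\in\Z$ and $m,c\ge1$,
\begin{align}\label{Did}
\widehat{\mathcal{D}}_\chi^\ell(m,c) \ = \ \epsilon_\chi^2\,\frac{c}{m}\ \overline{\widehat{\mathcal{D}}_\chi^\ell(c,m)}\ e\left(-\frac{\ell q}{mc}\right).
\end{align}
\end{prop}

\subsubsection{One Poisson summation}

The proof of Thm. \ref{specthm} in \cite{KL} applies Poisson summation twice. In between come Hankel inversion, Weber's integral for a product of two Bessel functions, Thm. \ref{charthm} and repeated use of \eqref{addrec}. The diagonal terms and the zeroth frequencies are matched separately.

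We postpone both the character and the test function. Sect. \ref{PPRsec} treats an additive twist and the weight $y^{(k-1)/2}e(yz)$ with $\im z>0$. After one Poisson summation, the two sides of the desired identity are the same absolutely convergent series, written in two orders. Fourier inversion and Gauss sums then restore $g$ and $\chi$ in Sect. \ref{finishsec}. The same weight gives Cor. \ref{FEcor} in Sect. \ref{FEsec}, so the oscillatory integrals of \cite[App. A]{KL} are not needed.

\subsubsection{Remarks on the method}

The ingredients of this second argument are old. The series just mentioned is a Poincar\'e series, and Steps 1--2 reverse the usual computation of its Fourier coefficients \cite[Chp. 14]{IK}. The idea of recovering a transformation law from a Kloosterman--Bessel series by resummation is due to Rademacher \cite{Ra39}; see also Knopp \cite{Kn61}. Integrating such a law against a test function is a standard route to the Voronoi formula (cf. \cite[Sect. 4]{MS04}), and Sect. \ref{FEsec} is the Mellin transform argument of Riemann and Hecke. A single form is isolated by the same linear algebra as in \cite[Sect. 7]{KL}. Our choice of weight is tied to holomorphic forms, and we make no claim about Maass forms.

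\section{Preliminaries}

Nothing in this section is needed for Thm. \ref{charthm}. For $\chi\,(\bmod\, q)$ primitive and $n\in\Z$, one has
\begin{align}\label{gauss}
\sum_{a\,(\bmod\, q)}\chi(a)e_q(an)=\sqrt{q}\,\epsilon_\chi\overline{\chi}(n), \qquad |\epsilon_\chi|=1, \qquad \epsilon_\chi\epsilon_{\overline{\chi}}=\chi(-1);
\end{align}
see \cite[Chp. 3.4]{IK}. By \cite[Sects. 3.1 and 3.31]{Wa95}, the Bessel function satisfies
\begin{align}\label{bessel}
J_{k-1}(x)=\sum_{r=0}^{\infty}\frac{(-1)^r(x/2)^{k-1+2r}}{r!\,(k-1+r)!}, \qquad |J_{k-1}(x)|\le x^{k-1} \qquad (x\ge0).
\end{align}
We quote two summation formulae, from \cite[Prop. 14.5]{IK} and \cite[Chp. VII, Cor. 2.6]{SW71}.

\begin{lemma}[Petersson trace formula]\label{Petlem}
For $\ell,n\ge1$,
\begin{align}\label{Pet}
\Delta(\ell,n) \ := \ \sideset{}{^h}{\sum}_{f\in\mathcal{B}_k(1)}\overline{\lambda_f(\ell)}\lambda_f(n) \ = \ \delta_{\ell,n}+2\pi i^{k}\sum_{c=1}^{\infty}\frac{S(n,\ell;c)}{c}J_{k-1}\bigg(\frac{4\pi\sqrt{\ell n}}{c}\bigg).
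\end{align}
\end{lemma}

From \eqref{bessel} and $|S(n,\ell;c)|\le c$, the series converges absolutely and
\begin{align}\label{trivbd}
\Delta(\ell,n) \ \ll_{k,\ell} \ n^{\frac{k-1}{2}}.
\end{align}

\begin{lemma}[Poisson summation]\label{Poislem}
Let $F$ be continuous on $\R$, and put $\widehat{F}(\xi):=\int_\R F(y)e(-\xi y)\,dy$. If $F(x)$ and $\widehat{F}(x)$ are both $O((1+|x|)^{-2})$, then $\sum_{n\in\Z}F(n)=\sum_{m\in\Z}\widehat{F}(m)$.
\end{lemma}

For $c\ge1$, $t,y>0$ and $z$ in the upper half-plane $\HH$, set
\begin{align*}
(\mathcal{H}_cg)(t) \ := \ \frac{2\pi i^k}{c}\int_0^\infty g(y)J_{k-1}\left(\frac{4\pi\sqrt{ty}}{c}\right)dy, \qquad g_z(y) \ := \ y^{\frac{k-1}{2}}e(yz).
\end{align*}
Note that $g_z(y)e(xy)=g_{z+x}(y)$ for real $x$. The only Bessel integral we need is the following elementary one (cf. \cite[Sect. 13.3]{Wa95}).

\begin{lemma}\label{Hlem}
We have $\mathcal{H}_cg_z=(cz)^{-k}g_{-1/(c^2z)}$.
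\end{lemma}

\begin{proof}
Insert the series \eqref{bessel} and use $\int_0^\infty y^{k-1+r}e(yz)\,dy=(k-1+r)!\,(-2\pi iz)^{-k-r}$. As $k$ is even,
\begin{align*}
(\mathcal{H}_cg_z)(t) \ = \ \frac{2\pi i^k}{c}\sum_{r=0}^{\infty}\frac{(-1)^r(2\pi\sqrt{t}/c)^{k-1+2r}}{r!\,(-2\pi iz)^{k+r}} \ = \ \frac{t^{\frac{k-1}{2}}}{(cz)^k}\sum_{r=0}^{\infty}\frac{1}{r!}\left(-\frac{2\pi it}{c^2z}\right)^r.
\end{align*}
Taking absolute values under the integrals also gives an exponential series, which justifies the termwise integration.
\end{proof}

\section{Matching the terms: proof of Theorem \ref{charthm}}\label{charsec}

\begin{proof}[Proof of Thm. \ref{charthm}]
For integers $x$ and $y$, write
\begin{align*}
\alpha \ := \ \frac{ax-bv}{q}, \qquad \beta \ := \ \frac{by-au}{q}.
\end{align*}
Adding $q$ to $x$ adds $a$ to $\alpha$, and adding $q$ to $y$ adds $b$ to $\beta$. Let $X$ be the set of $x\in(\Z/q\Z)^\times$ for which $\alpha$ is an integer prime to $a$, and let $Y$ be the set of $y\in(\Z/q\Z)^\times$ for which $\beta$ is an integer prime to $b$. Since $\chi$ vanishes off the units, \eqref{Cdef} reads
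\begin{align}\label{twosums}
\mathcal{C}_\chi^\ell(a,u,b,v)=\sum_{x\in X}\frac{\chi(u)}{\chi(x)}\,e\left(\frac{\ell\,\overline{\alpha u}}{a}\right), \qquad
\overline{\mathcal{C}_\chi^\ell(b,v,a,u)}=\sum_{y\in Y}\frac{\chi(y)}{\chi(v)}\,e\bigg(-\frac{\ell\,\overline{\beta v}}{b}\bigg).
\end{align}
Pair the units $x$ and $y$ when $xy\equiv uv\,(\bmod\, q)$. For such a pair, $\chi(u)/\chi(x)=\chi(y)/\chi(v)$.

Let $x\in X$, and write $xy=uv+qw$ with $w\in\Z$. Then
\begin{align*}
x(by-au) \ = \ b(uv+qw)-u(\alpha q+bv) \ = \ q(bw-\alpha u).
\end{align*}
As $(x,q)=1$, it follows that $\beta$ is an integer, with $\beta x=bw-\alpha u$ and $\beta q=by-au$. Choose integers $r,s$ with $r\alpha+sa=1$, and put $t:=rx+sq$. Then
\begin{align}
\beta t \ &= \ r(bw-\alpha u)+s(by-au) \ \equiv \ -u \ \ (\bmod\, b), \label{first}\\
at \ &= \ r(\alpha q+bv)+saq \ = \ q+rbv. \label{second}
\end{align}
Since $(u,b)=1$, \eqref{first} shows that $(\beta,b)=1$, i.e., $y\in Y$. Exchanging $(a,u,x)$ with $(b,v,y)$ gives the converse, so the pairing is a bijection between $X$ and $Y$.

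Finally, multiply \eqref{second} by $\overline{uv}/(ab)$, the inverse being taken modulo $ab$. We have $r\equiv\overline{\alpha}\,(\bmod\, a)$, and $t\equiv-u\overline{\beta}\,(\bmod\, b)$ by \eqref{first}. Hence
\begin{align}\label{threeterm}
-\frac{\overline{\beta v}}{b} \ \equiv \ \frac{q\,\overline{uv}}{ab}+\frac{\overline{\alpha u}}{a} \ \ (\bmod\, 1).
\end{align}
Each term of the first sum in \eqref{twosums} is therefore $e(-\ell q\,\overline{uv}/(ab))$ times its partner in the second.
\end{proof}

\begin{remark}
For $u=v=1$, the computation above records the entries of a product in $\SL_2(\Z)$:
\begin{align*}
\begin{pmatrix} r&-s\\ a&\alpha\end{pmatrix}\begin{pmatrix} x&-w\\ -q&y\end{pmatrix} \ = \ \begin{pmatrix} t&*\\ b&-\beta\end{pmatrix}.
\end{align*}
Then \eqref{threeterm} says that the cusps $t/b$ and $r/a$ differ by $q/(ab)$. Such triples of matrices are familiar from the three-term relations for Dedekind sums; cf. \cite{Di57}.
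\end{remark}

\begin{proof}[Proof of Prop. \ref{Dprop}]
Opening the Kloosterman sum gives
\begin{align*}
\widehat{\mathcal{D}}_\chi^\ell(m,c) \ = \ \sideset{}{^*}{\sum}_{\alpha\,(\bmod\, c)}e_c(\ell\overline{\alpha})\sum_{n\,(\bmod\, cq)}\chi(n)e_{cq}\big(n(\alpha q+m)\big).
\end{align*}
The shift $n\mapsto n+q$ shows that the inner sum vanishes unless $c\mid\alpha q+m$. In that case it equals $c\sqrt{q}\,\epsilon_\chi\overline{\chi}((\alpha q+m)/c)$ by \eqref{gauss}. Thus $\widehat{\mathcal{D}}_\chi^\ell(m,c)=c\sqrt{q}\,\epsilon_\chi\,\mathcal{C}_\chi^\ell(c,1,m,1)$, and \eqref{Did} follows from \eqref{Cid} and $|\epsilon_\chi|=1$.
\end{proof}

\section{Exponential weights: Petersson--Poisson--Rearrangement}\label{PPRsec}

Fix $\ell,q\ge1$ and integers $a,\overline{a}$ with $a\overline{a}\equiv1\,(\bmod\, q)$. All the global results will come from the identity
\begin{align}\label{goal}
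\sum_{n=1}^{\infty}\Delta(\ell,n)e_q(an)g(n) \ = \ \sum_{n=1}^{\infty}\Delta(\ell,n)e_q(-\overline{a}n)(\mathcal{H}_qg)(n).
\end{align}
In this section we prove it for $g=g_z$ with $z\in\HH$. Put $P(z):=\sum_{n\ge1}\Delta(\ell,n)g_z(n)$. By Lem. \ref{Hlem}, what has to be shown is
\begin{align}\label{goalP}
P\left(\frac{a}{q}+z\right) \ = \ (qz)^{-k}\,P\left(-\frac{\overline{a}}{q}-\frac{1}{q^2z}\right).
\end{align}

\subsection{Step 1: Petersson trace formula}

Insert \eqref{Pet} into $P(z)$ and open the Kloosterman sums. The resulting triple sum converges absolutely by \eqref{bessel}, so
\begin{align*}
P(z) \ = \ g_z(\ell)+\sum_{c=1}^{\infty}\ \sideset{}{^*}{\sum}_{d\,(\bmod\, c)}e_c(\ell\overline{d})\sum_{n\in\Z}F_{c,d}(n),
\end{align*}
where $F_{c,d}(y):=0$ for $y\le0$ and
\begin{align*}
F_{c,d}(y) \ := \ \frac{2\pi i^k}{c}\,g_{z+d/c}(y)\,J_{k-1}\bigg(\frac{4\pi\sqrt{\ell y}}{c}\bigg) \qquad (y>0).
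\end{align*}

\subsection{Step 2: Poisson summation}

The function $F_{c,d}$ is continuous and decays exponentially. Its Fourier transform at $\xi$ is $(\mathcal{H}_cg_{z+d/c-\xi})(\ell)$, which is $O((1+|\xi|)^{-k})$ by Lem. \ref{Hlem}. Thus Lem. \ref{Poislem} applies. As $\xi$ runs over $\Z$, the integer $d-c\xi$ runs over the class of $d$ modulo $c$. Lem. \ref{Hlem} now gives
\begin{align}\label{afterPois}
P(z) \ = \ g_z(\ell)+\ell^{\frac{k-1}{2}}\sum_{c=1}^{\infty}\sum_{\substack{d\in\Z\\ (c,d)=1}}(cz+d)^{-k}\,e\bigg(\frac{\ell\overline{d}}{c}-\frac{\ell}{c(cz+d)}\bigg).
\end{align}
The exponentials have modulus at most $1$ and $k\ge4$, so this series converges absolutely.

\subsection{Step 3: Rearrangement}

Let $\Gamma:=\SL_2(\Z)$, and let $\Gamma_\infty$ be its upper triangular subgroup. The cosets in $\Gamma_\infty\backslash\Gamma$ correspond to the coprime bottom rows $\pm(c,d)$. For $M=\left(\begin{smallmatrix} r&*\\ c&d\end{smallmatrix}\right)\in\Gamma$, write $j(M,z):=cz+d$. If $c\neq0$, then
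\begin{align}\label{mobius}
Mz \ = \ \frac{r}{c}-\frac{1}{c(cz+d)}, \qquad r\equiv\overline{d}\ \,(\bmod\, c).
\end{align}
With the diagonal term as the trivial coset, \eqref{afterPois} becomes
\begin{align*}
P(\tau) \ = \ \sum_{M\in\Gamma_\infty\backslash\Gamma}j(M,\tau)^{-k}g_{M\tau}(\ell) \qquad (\tau\in\HH).
\end{align*}
For $\gamma\in\Gamma$, the substitution $M\mapsto M\gamma$ permutes the cosets, and $j(M\gamma,\tau)=j(M,\gamma\tau)j(\gamma,\tau)$. Hence $P(\tau)=j(\gamma,\tau)^{-k}P(\gamma\tau)$. Take
\begin{align*}
\gamma=\begin{pmatrix}-\overline{a}&(a\overline{a}-1)/q\\ q&-a\end{pmatrix}, \qquad \tau=\frac{a}{q}+z.
\end{align*}
Then $j(\gamma,\tau)=qz$, and $\gamma\tau=-\overline{a}/q-1/(q^2z)$ by \eqref{mobius}. This proves \eqref{goalP}.

\begin{remark}
Up to sign, the lower left entries of $M\gamma$ and $M$ are the modulus and the dual frequency whose roles are exchanged in \cite{KL}. The two cosets for which one of these entries vanishes account for the two cancellations described in \cite[Sect. 1.3.4]{KL}.
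\end{remark}

\section{Superposition: completing the proof of Theorem \ref{specthm}}\label{finishsec}

\subsection{Step 4: Fourier inversion}

Let $g\in C_c^\infty(0,\infty)$. The quotient $g/g_i$, extended by zero, lies in $C_c^\infty(\R)$. Its Fourier transform $\phi$ is therefore a Schwartz function, and
\begin{align*}
g(y)=\int_\R\phi(x)g_{x+i}(y)\,dx, \qquad (\mathcal{H}_qg)(n)=\int_\R\phi(x)(\mathcal{H}_qg_{x+i})(n)\,dx.
\end{align*}
The first equality is Fourier inversion. The second follows from it by Fubini's theorem, since $|g_{x+i}|=g_i$.

Now take \eqref{goal} for the weight $g_z$ with $z=x+i$, multiply by $\phi(x)$, and integrate over $x\in\R$. We may integrate termwise. Indeed, on the left the absolute values of the terms do not depend on $x$. On the right, \eqref{trivbd} and Lem. \ref{Hlem} give
\begin{align*}
\sum_{n=1}^{\infty}\big|\Delta(\ell,n)(\mathcal{H}_qg_z)(n)\big| \ \ll_{k,\ell} \ |qz|^{-k}\sum_{n=1}^{\infty}n^{k-1}e^{-2\pi n/|qz|^2} \ \ll_k \ |qz|^{k},
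\end{align*}
which is integrable against $|\phi(x)|$. Hence \eqref{goal} holds for $g$, and both sides converge absolutely.

\subsection{Step 5: Isolating a form and inserting the character}

Let $g$ be either a function in $C_c^\infty(0,\infty)$ or one of the $g_z$. The finitely many sequences $\lambda_f$ are linearly independent, so the vectors $(\overline{\lambda_f(\ell)})_{f}$ with $\ell\ge1$ span $\C^{\mathcal{B}_k(1)}$. Each $\lambda_f$ is thus a finite linear combination of the sequences $\Delta(\ell,\,\cdot\,)$, and \eqref{goal} yields
\begin{align}\label{addf}
\sum_{n=1}^{\infty}\lambda_f(n)e_q(an)g(n) \ = \ \sum_{n=1}^{\infty}\lambda_f(n)e_q(-\overline{a}n)(\mathcal{H}_qg)(n).
\end{align}
This proves Cor. \ref{Vorcor}. For primitive $\chi$, we have by \eqref{gauss}
\begin{align*}
\sideset{}{^*}{\sum}_{a\,(\bmod\, q)}\overline{\chi}(a)e_q(an)=\sqrt{q}\,\epsilon_{\overline{\chi}}\,\chi(n), \qquad
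\sideset{}{^*}{\sum}_{a\,(\bmod\, q)}\overline{\chi}(a)e_q(-\overline{a}n)=\sqrt{q}\,\epsilon_{\chi}\overline{\chi}(-n)=\sqrt{q}\,\epsilon_{\overline{\chi}}\,\epsilon_\chi^2\,\overline{\chi}(n).
\end{align*}
Summing \eqref{addf} against $\overline{\chi}(a)$ therefore gives
\begin{align}\label{multf}
\sum_{n=1}^{\infty}\lambda_f(n)\chi(n)g(n) \ = \ \epsilon_\chi^2\sum_{n=1}^{\infty}\lambda_f(n)\overline{\chi}(n)(\mathcal{H}_qg)(n).
\end{align}
Multiplying by $\lambda_f(\ell)$ and taking the harmonic sum over $f$, we obtain \eqref{specid}. \qed

\section{Proof of Corollary \ref{FEcor}}\label{FEsec}

By \eqref{trivbd} and Step 5, $\lambda_f(n)\ll_f n^{(k-1)/2}$. Hence
\begin{align*}
\theta_\chi(y) \ := \ \sum_{n=1}^{\infty}\lambda_f(n)\chi(n)g_{iy/q}(n) \qquad (y>0)
\end{align*}
decays exponentially as $y\to\infty$. From \eqref{multf} and Lem. \ref{Hlem},
\begin{align}\label{theta}
\theta_\chi(y) \ = \ i^k\epsilon_\chi^2\,y^{-k}\,\theta_{\overline{\chi}}(1/y),
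\end{align}
so $\theta_\chi(y)$ also decays faster than any power of $y$ as $y\to0$. The function
\begin{align*}
\Lambda(s,\chi) \ := \ \int_0^\infty\theta_\chi(y)\,y^{s+\frac{k-1}{2}}\,\frac{dy}{y}
\end{align*}
is therefore entire. For $\re s$ large, termwise integration gives
\begin{align*}
\Lambda(s,\chi) \ = \ \left(\frac{q}{2\pi}\right)^{\frac{k-1}{2}}q^s\,\gamma_k(s)\,L(s,f\times\chi).
\end{align*}
Since $1/\gamma_k$ is entire, so is $L(s,f\times\chi)$. Finally, \eqref{theta} and the substitution $y\mapsto1/y$ show that $\Lambda(s,\chi)=i^k\epsilon_\chi^2\Lambda(1-s,\overline{\chi})$, which is \eqref{FE}. \qed

\begin{thebibliography}{99}

\bibitem{DW26} T. Deng and D. Wu, \emph{A trace formula derivation of the functional equation for symmetric square $L$-functions}, arXiv:2606.15729 (2026).

\bibitem{Di57} U. Dieter, \emph{Beziehungen zwischen Dedekindschen Summen}, Abh. Math. Sem. Univ. Hamburg \textbf{21} (1957), 109--125.

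\bibitem{He12} P. E. Herman, \emph{The functional equation and beyond endoscopy}, arXiv:1208.5783 (2012).

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{Kn61} M. I. Knopp, \emph{Construction of a class of modular functions and forms}, Pacific J. Math. \textbf{11} (1961), 275--293.

\bibitem{KL} C.-H. Kwan and W. H. Leung, \emph{Character sum, reciprocity and Voronoi formula}, arXiv:2410.11193 (2024).

\bibitem{KLev} C.-H. Kwan and W. H. Leung, \emph{Trace formula and functional equation}, arXiv:2410.16921 (2024).

\bibitem{Li24} Z. Li, \emph{Beyond endoscopy: Poisson summation formula and Kuznetsov trace formula on $\mathrm{GL}_2$}, arXiv:2410.15627 (2024).

\bibitem{MS04} S. D. Miller and W. Schmid, \emph{Summation formulas, from Poisson and Voronoi to the present}, arXiv:math/0304187 (2003).

\bibitem{Ra39} H. Rademacher, \emph{The Fourier series and the functional equation of the absolute modular invariant $J(\tau)$}, Amer. J. Math. \textbf{61} (1939), 237--248.

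\bibitem{SW71} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton Univ. Press, 1971.

\bibitem{Ve02} A. Venkatesh, \emph{Limiting forms of the trace formula}, Ph.D. thesis, Princeton University, 2002.

\bibitem{Wa95} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge Univ. Press, reprinted 1995.

\bibitem{Za77} D. Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, in: Modular Functions of One Variable VI, Lecture Notes in Math. \textbf{627}, Springer, 1977, 105--169.

\end{thebibliography}

\end{document}
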